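\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{algo}{Algorithm}

\begin{document}
\title{Exact tests for limited belief propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis and Spiegler (2026) model an agent who updates her beliefs along only some paths of the true causal graph. We give necessary and sufficient graphical conditions for her beliefs to satisfy iterated expectations, to agree with Bayes' rule, and to agree with a given subjective graph. The conditions apply to every specification of the model and can be checked in polynomial time. The earlier result on iterated expectations assumed that the agent draws no inferences from unobserved variables and that all causes of observed variables are observed. It also left one of three cases undecided. We remove the assumptions and decide that case.
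\end{abstract}
\maketitle

\section{Introduction}

A person who skips steps of an inference does not always pay for it. The omitted steps may be irrelevant, so that she reaches the Bayesian answer anyway. Or her errors may fit together, so that what she believes today is the average of what she will believe tomorrow. This paper determines when each of these happens in the model of limited belief propagation due to \citet{ES}, henceforth ES.

To illustrate, consider an onlooker at the Monty Hall game. The opened door $d$ depends on the contestant's guess $h$ and on the winning door $w$, as in the directed acyclic graph (DAG)
\[
h\rightarrow d\leftarrow w .
\]
The onlooker sees $d$ and will later be told $h$. Suppose that she passes information from $d$ along both links, but draws no inference from one unobserved variable to the other. Her belief is $p(h\mid d)\,p(w\mid d)$, which wrongly treats $h$ and $w$ as independent. Once told $h$, she passes it through $d$ and arrives at $p(w\mid h,d)$. Despite her initial error,
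\[
p(w\mid d)=\sum_h p(h\mid d)\,p(w\mid h,d),
\]
so her beliefs satisfy \emph{iterated expectations}. If she overlooks the link between $d$ and $h$, the weights become $p(h)$ and the property is lost. The new information travels along the same paths in both cases. What matters is how three calculations, each using its own subgraph, fit together.

Proposition 5 of ES addresses this question under three assumptions. The decision-maker (DM) draws no inferences from unobserved variables; every cause of an observed variable is observed; and the paths she uses before and after the new observation are suitably related. The property then holds if the new observation influences no variable, and fails if it influences two or more. If it influences exactly one, ES show that either outcome is possible.

Our main result, Proposition \ref{prop:IE}, is an exact test that needs none of these assumptions. The test writes both sides of the iterated expectations equation in terms of elementary factors. It then removes variables one at a time, from effects back to causes. At each stage there is at most one way to proceed, and the property holds if and only if the two sides eventually coincide. Proposition \ref{prop:one} gives explicit conditions for the case that ES leave undecided.

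The same tools apply to the other two benchmarks of ES. For Bayesian updating, they state a necessary condition and a stronger sufficient one. Proposition \ref{prop:bayes} gives a single condition that is both, and we show that their necessary condition needs amending. For representation by one subjective DAG, they give a sufficient condition. Proposition \ref{prop:dag} characterizes when a representation that follows the DM's order of reasoning exists, and gives an exact test for any other proposed DAG.

The closest results before ES concern the subjective DAG model of \citet{S16}. \citet{S20} shows that estimates are correct on average for every objective distribution if and only if the subjective DAG is perfect, meaning that any two parents of a node are linked. \citet{ET} characterize when two perfect DAGs make the same predictions about an outcome, and \citet{ST} characterize when misspecification affects an optimal contract. Here the subgraphs need not be perfect, and several enter one equation. In causal inference, \citet{FHW} study whether a given formula identifies an interventional distribution, and give a randomized procedure that is almost surely correct within parametric families. They allow latent variables and more general formulas. Our tests are deterministic, graphical and nonparametric.

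The proofs borrow three ideas. Probabilities in a Bayesian network are linear in each conditional probability table \citep{D03}. Multiplicative functions are linearly independent \citep[Ch.~VI, \S4]{Lang}; applying multiplicativity to products of structures is familiar from homomorphism counting \citep{Lov}. Finally, a mixture can be identified from ``anchor'' events that single out one component \citep{DS,AGM}.

\section{The Model}

We first fix notation and record two standard facts. We then recall the model of ES.

\subsection{Preliminaries: DAGs}

The variables are indexed by $N=\{1,\dots,n\}$. A DAG $Q$ on $N$ is identified with its set of links, and $Q(v)$ is the set of parents of $v$. For a distribution $p$, let
\[
p_Q(x)=\prod_{v\in N}p(x_v\mid x_{Q(v)}),
\]
and call $p$ \emph{consistent} with $Q$ if $p=p_Q$. A path may use links in either direction and repeats no node. A node on a path is a \emph{collider} if both adjacent links point into it. We write $A\perp_Q B\mid C$ for \emph{d-separation}: every path between $A$ and $B$ has a non-collider in $C$, or a collider that is outside $C$ and has no descendant in $C$. This can be checked in time linear in the size of the graph \citep{GVP}. We abbreviate $A-\{v\}$ to $A-v$.

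Fix a true DAG $R$, and number the nodes so that every link of $R$ points from a lower to a higher number. A \emph{prior} is a full-support distribution consistent with $R$, in which each variable has finitely many values and at least two. The \emph{tables} $\theta_v(x_v\mid y)=p(x_v\mid x_{R(v)}=y)$ determine the prior and can be chosen freely. The sign $\equiv$ means equality for all supports, all priors and all values of the variables.

A \emph{query} is an expression $p_S(x_A\mid x_M)$, where $S\subseteq R$ and $A,M$ are disjoint. It equals $1$ if $A$ is empty, and it involves no table of a node above $\max(A\cup M)$. True conditional probabilities are queries, since $p=p_R$. A query is \emph{correct} if $p_S(x_A\mid x_M)\equiv p(x_A\mid x_M)$.

The following facts hold on any fixed supports.
\begin{itemize}
\item[(F1)] For $D\subseteq M$, the query $p_S(x_A\mid x_M)$ is constant in $x_D$ for every prior if and only if $A\perp_S D\mid M-D$. This is the soundness and completeness of d-separation \citep{GVP,Meek}, because $p_S$ ranges over all full-support distributions consistent with $S$. By relabeling values, dependence on a variable can be made to appear at any prescribed values.
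\item[(F2)] All expressions below are rational functions of the tables. Finitely many such functions, none identically zero, are all nonzero at almost every prior. We call such a prior \emph{generic}.
\end{itemize}

\subsection{Limited-propagation beliefs}

The DM observes a set $G\subset N$ of \emph{givens}. The other variables are \emph{hypothetical}. She takes up the variables in a linear order $\succ$, where $i\succ j$ means that $j$ comes first, and the givens come before all others. This order need not agree with the numbering.

For distinct $j$ and $i$, the \emph{flow} $F_{j\to i}$ is a set of paths in $R$ from $j$ to $i$. Flows satisfy \emph{betweenness}: an initial segment of a path in $F_{j\to i}$ that ends at $k$ belongs to $F_{j\to k}$. Let $R_i\subseteq R$ consist of the links used by flows into $i$, and let $M(i)=\{j: i\succ j,\ F_{j\to i}\neq\emptyset\}$.

\begin{defn}[ES]
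The \emph{limited-propagation belief} is
\[
\hat p(x_{N-G}\mid x_G)=\prod_{i\in N-G}\kappa_i,\qquad \kappa_i=p_{R_i}(x_i\mid x_{M(i)}).
\]
\end{defn}

Except in Proposition \ref{prop:one}, we use the flows only through the graphs $R_i$ and the sets $M(i)$. These are the inputs when we speak of polynomial time.

\section{Results}

We begin by determining when two queries agree. We then take up Bayesian updating, single-DAG representations and iterated expectations.

\subsection{Comparing two inferences}

By (F1), two queries with the same target but different conditioning sets agree if and only if each is constant in its extra conditioning variables and they agree once those are dropped. It therefore suffices to treat a common conditioning set. The next lemma removes the highest node from the comparison.

\begin{lemma}\label{lem:peel}
Let $S,T\subseteq R$, $A\neq\emptyset$, $v=\max(A\cup M)$ and $W=(A\cup M)-v$. Consider the identity $p_S(x_A\mid x_M)\equiv p_T(x_A\mid x_M)$.

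(i) If $v\in M$ and $v$ is d-separated from $A$ given $M-v$ in both $S$ and $T$, the identity is equivalent to the one with $M-v$ in place of $M$.

(ii) Otherwise, let $C=S(v)\cap T(v)$ and $A^-=(A-v)\cup(C-M)$. The identity holds if and only if
\begin{itemize}
\item[(a)] $W\cap S(v)=W\cap T(v)$;
\item[(b)] $p_U(x_{U(v)-C}\mid x_{W\cup C})\equiv p(x_{U(v)-C}\mid x_C)$ for $U=S,T$; and
\item[(c)] $p_S(x_{A^-}\mid x_{M-v})\equiv p_T(x_{A^-}\mid x_{M-v})$.
\end{itemize}
The same is true when all identities are restricted to fixed supports.
\end{lemma}

\begin{proof}
Part (i) is (F1). For (ii) and $U\in\{S,T\}$, define a distribution $r_U(x_{A-v},y\mid x_{M-v})$, where $y=y_{R(v)}$, as follows. Draw the nodes below $v$ from $p_U(\cdot\mid x_{M-v})$, set $y_{U(v)}=x_{U(v)}$, and draw the rest of $y$ from $p(\cdot\mid y_{U(v)})$. Then $r_U$ does not involve $\theta_v$, and
\begin{equation}\label{eq:linear}
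p_U(x_{A-v},x_v\mid x_{M-v})=\sum_y\theta_v(x_v\mid y)\,r_U(x_{A-v},y\mid x_{M-v}).
\end{equation}

We first show that the identity is equivalent to $r_S\equiv r_T$. Sufficiency follows from \eqref{eq:linear}. So does necessity when $v\in A$, because the vector $t=\theta_v(x_v\mid\cdot)$ ranges over an open set.

Suppose that $v\in M$ and, say, that $v$ is not d-separated from $A$ given $M-v$ in $S$. Write $L^U_a(t)$ for the linear form \eqref{eq:linear} at $x_A=a$, and let $L^U=\sum_aL^U_a$. The identity says that $L^S_aL^T=L^T_aL^S$. By (F1) and (F2), for generic lower tables some $L^S_a$ is not proportional to $L^S$. Hence $L^S$ divides $L^T$. The coefficients of each sum to one, so $L^S=L^T$, and then $L^S_a=L^T_a$ for every $a$. Thus $r_S=r_T$ generically, and by continuity always.

It remains to show that $r_S\equiv r_T$ is equivalent to (a)--(c). For $u\in W\cap R(v)$, the event $y_u=x_u$ has $r_U$-probability one exactly when $u\in U(v)$. So (a) is necessary. Given (a), equality of the marginals of $(x_{A-v},y_C)$ is (c). Conditional on $x_W$ and $y_C$, the distribution of $y_{R(v)-C}$ under $r_U$ is
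\[
p(y_{R(v)-C}\mid y_C)\,f_U,\qquad
f_U=\frac{p_U(y_{U(v)-C}\mid x_W,y_{C-W})}{p(y_{U(v)-C}\mid y_C)}.
\]
The ratios $f_S$ and $f_T$ are functions of disjoint sets of the remaining coordinates. They are therefore equal if and only if both are constant, that is, both equal one. This is (b).
\end{proof}

When one of the two graphs is $R$, the lemma takes a simple form.

\begin{defn}
The \emph{sweep} of $(S,A,M)$ visits the nodes $v=n,\dots,1$, updating $A$ as it goes. Let $M_v=\{u\in M:u<v\}$. Node $v$ is skipped unless $v\in A$, or $v\in M$ and $v\not\perp_R A\mid M_v$. If $v$ is not skipped, the sweep checks that
\begin{equation}\label{eq:check}
v\perp_R \big((A-v)\cup M_v\big)-S(v)\ \big|\ S(v),
\end{equation}
and replaces $A$ by $(A-v)\cup(S(v)-M)$. The sweep \emph{passes} if every check succeeds.
\end{defn}

\begin{prop}\label{prop:correct}
The query $p_S(x_A\mid x_M)$ is correct if and only if the sweep of $(S,A,M)$ passes. If the sweep fails, then on any supports the query is wrong for almost every prior.
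\end{prop}

The set $A$ holds the variables that the DM has yet to account for. The check says that she may neglect a cause of $v$ as long as, given the causes she retains, it is unrelated to these variables and to her remaining evidence.

\begin{proof}
Apply Lemma \ref{lem:peel} repeatedly with $T=R$, so that $C=S(v)$. Case (i) is a skipped node of $M$, because d-separation in $R$ implies d-separation in $S$. In case (ii), (c) is the update of $A$, and (b) is vacuous for $U=S$. Conditions (a) and (b) thus say that $R(v)-C$ is disjoint from $W$ and that $R(v)-C\perp_R W-C\mid C$.

These two statements are equivalent to \eqref{eq:check}. They imply it because $v$ is independent of all other lower nodes given $R(v)$. Conversely, a node of $(R(v)-C)\cap W$ is adjacent to $v$. An unblocked path from $R(v)-C$ to $W-C$ uses only nodes below $v$, and so extends to an unblocked path from $v$. The last claim is (F2).
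\end{proof}

Condition (b) of Lemma \ref{lem:peel} amounts to one d-separation and one sweep for each $U$. Hence \emph{any two queries can be compared with $O(n^2)$ d-separation checks, and the answer does not depend on the supports}.

\subsection{Rationality}

We can now say exactly when limited propagation is harmless.

\begin{prop}\label{prop:bayes}
We have $\hat p(\cdot\mid x_G)\equiv p(\cdot\mid x_G)$ if and only if, for every $i\in N-G$,
\begin{itemize}
\item[(i)] $i\perp_R\{j:i\succ j\}-M(i)\mid M(i)$, and
\item[(ii)] the sweep of $(R_i,\{i\},M(i))$ passes.
\end{itemize}
Otherwise, on any supports, the two beliefs differ for almost every prior.
\end{prop}

Condition (i) says that the DM consults enough of the earlier variables. Condition (ii) says that she combines them correctly. Unlike the sufficient condition in ES, neither requires her to reason from causes to effects.

\begin{proof}
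Under $\hat p$, the distribution of $x_i$ given its predecessors is $\kappa_i$. So beliefs are Bayesian if and only if $\kappa_i\equiv p(x_i\mid x_{\{j:i\succ j\}})$ for every $i\in N-G$. By (F1), this is equivalent to (i) together with correctness of $\kappa_i$. Apply Proposition \ref{prop:correct} and (F2).
\end{proof}

Proposition 3(i) of ES states that beliefs are generically non-Bayesian if a link between hypotheticals $i$ and $j$ belongs to neither $F_{i\to j}$ nor $F_{j\to i}$. This needs amending, because the link can enter $R_j$ through a flow from a third node.

For example, let $R$ be $1\to2\to3\to4$ together with $2\to4$. Let $G=\{1\}$ and take the natural order. The flows from $1$ contain all paths, and the only other paths in flows are $2\to3$, $2\to3\to4$ and $3\to4$. The link $2\to4$ is in neither flow between its endpoints. Yet $R_2=\{1\to2\}$, $R_3=R_4=R$, and each $M(i)$ contains all predecessors of $i$. Beliefs are therefore Bayesian.

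\subsection{Relationship with single-DAG beliefs}

To compare products of queries, we break each query into elementary factors. For a set $B$, write $B_v=\{u\in B:u<v\}$. The chain rule gives
\begin{equation}\label{eq:chain}
p_S(x_A\mid x_M)=\frac{\prod_{v\in A\cup M}p_S(x_v\mid x_{(A\cup M)_v})}{\prod_{v\in M}p_S(x_v\mid x_{M_v})}.
\end{equation}
We will need to refer to several values of one variable at once. An \emph{argument} is a symbol that stands for a value of a particular node. A node may have several arguments, and they vary independently.

\begin{defn}
An \emph{atom} of \emph{level} $v$ is a query $p_S(\xi\mid\eta_B)$. Its \emph{head} $\xi$ is an argument of node $v$, and $\eta_B$ has one argument for each node in a set $B$ of nodes below $v$. We always delete, using (F1), the conditioning arguments on which an atom does not depend. Two atoms are \emph{the same} if they have the same arguments and agree as queries. A \emph{monomial} is a product of distinct atoms with nonzero integer exponents.
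\end{defn}

For monomials, $\Pi=\Pi'$ means that they have the same atoms and exponents. This is a graphical statement, by Lemma \ref{lem:peel}. By \eqref{eq:chain}, any product of queries and their reciprocals can be written as a monomial.

An atom $\alpha=p_S(\xi\mid\eta_B)$ of level $v$ is linear in the table of $v$:
\begin{equation}\label{eq:rho}
\begin{split}
\alpha&=\sum_y\theta_v(\xi\mid y)\,\rho_\alpha(y),\\
\rho_\alpha(y)&=p_S(y_{S(v)-B}\mid\eta_B)\;p(y_{R(v)-S(v)}\mid y_{S(v)})\prod_{u\in S(v)\cap B}\mathbf 1[y_u=\eta_u].
\end{split}
\end{equation}
Here $\rho_\alpha$ is a probability distribution over $y=y_{R(v)}$. It is a product of indicators and a monomial of lower level.

Call supports \emph{large} if each node has at least three more values than it has arguments. Call an assignment of values \emph{separated} if distinct arguments of the same node receive distinct values.

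\begin{lemma}\label{lem:unique}
Fix large supports.

(i) Assign values to the arguments of two atoms. If the atoms are then equal for every prior, they involve the same nodes at the same values, and agree as queries.

(ii) If $\Pi\neq\Pi'$, then at any separated assignment $\Pi/\Pi'$ is a nonconstant function of the prior. In particular, $\Pi\equiv\Pi'$ if and only if $\Pi=\Pi'$.
\end{lemma}

\begin{proof}
(i) Suppose that one atom involves node $u$ at value $a$ and the other does not. Choose a value $b\neq a$ of $u$ that the second atom does not use. Exchanging the labels $a$ and $b$ maps priors to priors and leaves the second atom unchanged. So the first atom takes the same value at $a$ and at $b$ for every prior. This is impossible for a head, and contradicts (F1) for a conditioning argument. The atoms thus involve the same nodes at the same values. By relabeling they agree at all values, and by Lemma \ref{lem:peel} on all supports.

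(ii) Let $v$ be the highest level in the monomial $\Pi/\Pi'$. Its level-$v$ atoms are linear forms in the vectors $\theta_v(\xi\mid\cdot)$, which jointly range over an open set. Its other atoms do not involve these vectors. By (i) and (F2), the forms are distinct for generic lower tables. The coefficients of each sum to one, so no two are proportional. By unique factorization of polynomials, a product of nonzero powers of these forms is not constant.
\end{proof}

A DAG $Q$ on $N$, not necessarily contained in $R$, \emph{represents} the DM's beliefs if $\hat p(\cdot\mid x_G)\equiv p_Q(\cdot\mid x_G)$. It \emph{follows the order} if $j\in Q(i)$ implies $i\succ j$. Let $M^\circ(i)$ be the set of $j\in M(i)$ such that $i\not\perp_{R_i}j\mid M(i)-j$.

\begin{prop}\label{prop:dag}
(i) Some DAG that follows the order represents the DM's beliefs if and only if the sweep of $(R_i,\{i\},M^\circ(i))$ passes for every $i\in N-G$. One can then take $Q(i)=M^\circ(i)$ for these $i$.

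(ii) An arbitrary DAG $Q$ represents her beliefs if and only if every atom in the monomial for
\[
\prod_{i\in N-G}\kappa_i\Big/\prod_{v\in N}p(x_v\mid x_{Q(v)})
\]
has all its arguments in $G$.
\end{prop}

\begin{proof}
(i) By (F1), $\kappa_i=p_{R_i}(x_i\mid x_{M^\circ(i)})$, and it depends on each of these arguments. A DAG that follows the order represents the beliefs if and only if $\kappa_i\equiv p(x_i\mid x_{Q(i)})$ for every $i\in N-G$. This forces $M^\circ(i)\subseteq Q(i)$, and makes the right side constant in the other parents. Hence $\kappa_i\equiv p(x_i\mid x_{M^\circ(i)})$. The converse is immediate. Apply Proposition \ref{prop:correct}.

(ii) Call the monomial $\Pi$. Both beliefs are probability distributions, so they agree if and only if $\Pi$ is constant in $x_{N-G}$. This means that $\Pi(x_G,x_{N-G})\equiv\Pi(x_G,x'_{N-G})$ for a second set of arguments $x'_{N-G}$. By Lemma \ref{lem:unique}, that holds if and only if no atom has a hypothetical argument.
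\end{proof}

Part (ii) gives an obstruction that applies to all DAGs at once. If the monomial for $\hat p$ contains an incorrect atom with a hypothetical argument, then no DAG represents the beliefs, because true conditionals cannot cancel that atom.

For instance, the multi-DAG example of ES contains the atom $p_{R_5}(x_5\mid x_1,x_4)$, in their labeling. It is the only atom of its level. The graph $R_5$ retains $3\to5$ but omits the true link $3\to4$, so the sweep fails at node $4$. This recovers their Proposition 1.

\subsection{Iterated expectations}

Consider two sets of givens, $G$ and $G'=G\cup\{g^*\}$, each with its own flows. The order is the same for both, so $g^*$ is the first hypothetical under $G$. Write $z$ for its value. Let $\kappa_i$ and $\kappa'_i$ be the DM's factors under $G$ and $G'$, and let $\mu=\kappa_{g^*}$. As in ES, beliefs satisfy \emph{iterated expectations} if
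\[
\hat p(x_{N-G'}\mid x_G)\equiv\sum_z\hat p(z\mid x_G)\,\hat p(x_{N-G'}\mid x_G,z).
\]
This is the equation
\begin{equation}\label{eq:main}
\sum_z\Pi\equiv\sum_z\Pi'
\end{equation}
for the monomials of $\mu\prod_{i\in N-G'}\kappa_i$ and $\mu\prod_{i\in N-G'}\kappa'_i$.

Call an atom \emph{bound} if $z$ is one of its arguments, and \emph{free} otherwise. The following algorithm repeatedly rewrites \eqref{eq:main}.

\begin{algo}\label{alg}
Repeat these steps.
\begin{enumerate}
\item \emph{Tidy.} Multiply both sides by powers of free atoms so that each free atom appears on at most one side, and with a positive exponent. If $z$ occurs on a side only as the head of one atom with exponent one, replace that atom by $p(z)$. If now $\Pi=\Pi'$, \textbf{accept}.
\item \emph{Pair.} Let $v$ be the highest level present. \textbf{Reject} if $v\le g^*$ or if a level-$v$ atom has a negative exponent. List the level-$v$ atoms of each side, with multiplicity. \textbf{Reject} if either list has more than one bound entry. Match the two lists one-to-one, so that paired atoms have the same head and every pair contains a bound atom. \textbf{Reject} if this is impossible.
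\item \emph{Open.} For each pair, introduce new arguments $y=y_{R(v)}$, and replace each of its two atoms $\alpha$ by $\rho_\alpha(y)$ from \eqref{eq:rho}.
\item \emph{Substitute.} If a side contains $\mathbf 1[y_{g^*}=z]$, delete this indicator, replace $z$ by $y_{g^*}$ on that side, and multiply that side's monomial by $p(z)$. \textbf{Reject} if the two sides now have different indicators. Otherwise, delete each $\mathbf 1[y_u=\eta_u]$ and replace $y_u$ by $\eta_u$.
\end{enumerate}
\end{algo}

Step 2 involves no choice. There are at most two pairs, and if there are two, each side's bound atom must be paired with a free one. The algorithm never computes a probability. It only runs d-separation checks and keeps track of exponents.

\begin{prop}\label{prop:IE}
For every true DAG, sets of givens $G$ and $G'=G\cup\{g^*\}$, order and flows, limited-propagation beliefs satisfy iterated expectations if and only if Algorithm \ref{alg} accepts. The algorithm stops within $n$ rounds and runs in time polynomial in $n$.
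\end{prop}

The proof is in Appendix \ref{app}. It is easy to see that acceptance implies the property. The substance is that nothing else can make the two sums equal. In particular, if $z$ enters the highest level through a denominator or through two factors, the sums can agree only by agreeing term by term.

To illustrate, return to the onlooker, with $(h,w,d)=(1,2,3)$, $G=\{3\}$ and $g^*=1$. Here
\[
\kappa_2=\frac{p(x_2)\,p(x_3\mid x_2)}{p(x_3)},\qquad
\kappa'_2=\frac{p(x_2)\,p(x_3\mid z,x_2)}{p(x_3\mid z)}.
\]
If she overlooks the link between $d$ and $h$, then $\mu=p(z)$. The denominator $p(x_3\mid z)$ survives, and the algorithm rejects. Otherwise $\mu=p(z)p(x_3\mid z)/p(x_3)$, and the tidied equation is
\[
\sum_zp(z)\,p(x_3\mid z)\,p(x_3\mid x_2)\equiv\sum_zp(z)\,p(x_3)\,p(x_3\mid z,x_2).
\]
The level-$3$ atoms are paired in the order displayed, with new arguments $y$ and $y'$. After opening and substituting, both monomials are $p(z)p(y_1)p(y_2)p(y'_1)$, and the algorithm accepts.

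We now specialize to the setting of ES. Write $F^H$ for the flows, and $R_i^H$ for the resulting graphs, when the givens are $H\in\{G,G'\}$. Their assumptions are the following.
\begin{itemize}
\item[(A1)] \emph{No contingent thinking:} $F^H_{i\to j}=\emptyset$ whenever $i\notin H$.
\item[(A2)] \emph{Ancestral givens:} $R(g)\subseteq G$ for every $g\in G$.
\item[(A3)] Flows from nodes other than $g^*$ are the same under $G$ and $G'$. Moreover, if $i,j\in H$ and a path in $F^H_{j\to k}$ passes through $i$, then its part from $i$ to $k$ belongs to $F^H_{i\to k}$.
\end{itemize}
They say that $g^*$ \emph{influences} $j\in N-G'$ if $F^{G'}_{g^*\to j}$ contains a path that has no collider and avoids $G$.

Their classification by the number of influenced variables depends on these assumptions. For the onlooker, $g^*$ influences nothing and only (A2) is violated, yet iterated expectations can fail. In the other direction, let $R$ be $1\to2\to3$, $G=\emptyset$ and $g^*=1$, with the natural order. Let $2$ flow to $3$ throughout, and let $1$ flow to both once it is given. Then $g^*$ influences two variables and (A1) is violated, yet the property holds.

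Under (A1)--(A3), the case that ES leave undecided has an explicit answer.

\begin{prop}\label{prop:one}
Assume (A1)--(A3), and suppose that $g^*$ influences only $j$. Let $S=R^G_j$, $S'=R^{G'}_j$ and $T=R^G_{g^*}$. Then $g^*$ and $j$ are adjacent in $R$. Iterated expectations holds if and only if $\kappa_i'\equiv\kappa_i$ for every $i\in N-G'$ other than $j$, and the applicable condition below holds.
\begin{itemize}
\item[(i)] If $j\to g^*$: $\ p_T(z\mid x_G)\equiv p_{S'}(z\mid x_G)$.
\item[(ii)] If $g^*\to j$ and this link is in $S$:
\[
p_T(z\mid x_G)\equiv p_S(z\mid x_G)\quad\text{and}\quad p_{S'}(x_j\mid x_G,z)\equiv p_S(x_j\mid x_G,z).
\]
\item[(iii)] If $g^*\to j$ and this link is not in $S$: with $C=S(j)-G'$,
\[
p_S(x_C\mid x_G)\,p(z\mid x_{S(j)})\equiv p_T(z\mid x_G)\,p_{S'}(x_C\mid x_G,z).
\]
\end{itemize}
\end{prop}

Each condition is graphical, by Lemmas \ref{lem:peel} and \ref{lem:unique}. In (i) and (ii), the DM's forecast of the new observation must match the one implicit in her reasoning about $j$. In (iii), suppose that $g^*$ lies on no link of $S$. The condition then reduces to $p_T(z\mid x_G)\equiv p(z\mid x_{S(j)})$. Her forecast must equal the true distribution of $z$ given the causes of $j$ that she was already using. This accounts for both of the examples that ES give for this case. The proof is in Appendix \ref{app}.

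\section{Conclusion}

Whether limited-propagation beliefs are Bayesian, satisfy iterated expectations, or match a given subjective DAG can be read off the graphs in polynomial time. No restriction on contingent thinking or on the set of givens is needed.

Two questions remain open. First, Proposition \ref{prop:dag} reduces the existence of an arbitrary representing DAG to a finite search, but we do not know whether that search can be done in polynomial time. Second, Proposition \ref{prop:IE} concerns priors on all finite supports. When the algorithm rejects, the property fails for almost every prior on some supports. We have not ruled out that it holds when all variables are, say, binary. Propositions \ref{prop:correct} and \ref{prop:bayes} need no such qualification.

\appendix
\section{Iterated expectations proofs}\label{app}

\subsection{Products of priors}

For priors $p$ and $q$, let $p\otimes q$ be the prior in which each variable is a pair, and the first and second coordinates are independent with distributions $p$ and $q$. Then $(p\otimes q)_S=p_S\otimes q_S$.

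Call a function of a prior and an assignment \emph{multiplicative} if its value at $p\otimes q$, with paired values, is the product of its two separate values. Queries and equality indicators are multiplicative. So are products of multiplicative functions, reciprocals of positive ones, and sums over an argument. In particular, at $p^{\otimes m}$ with every value repeated $m$ times, $\rho_\alpha$ becomes $\rho_\alpha^{\otimes m}$. We use two elementary facts.

\smallskip
(P1) \emph{Any $m$ or fewer distinct probability vectors have linearly independent $m$-th tensor powers.} Given one of the vectors, choose for each of the others a linear functional that vanishes on that other vector but not on the given one. Take the tensor product of these functionals, padded with the sum of coordinates. It vanishes on all the powers except the given one.

\smallskip
(P2) \emph{Distinct multiplicative functions, none identically zero, are linearly independent.} Take a shortest nontrivial relation $\sum_ic_iH_i=0$ and a point $\omega$ with $H_1(\omega)\neq H_2(\omega)$. Multiplicativity gives the shorter nontrivial relation $\sum_ic_i\big(H_i(\omega)-H_1(\omega)\big)H_i=0$.

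\subsection{Anchors}

The next lemma perturbs a prior so that a rare event identifies $z$, even under the misspecified distribution $p_S$.

\begin{lemma}\label{lem:anchor}
Let $\alpha(\xi\mid z)=p_S(\xi\mid z,\eta_B)$ be a bound atom of level $v>g^*$. Fix a prior $p$, values of $\eta_B$, and a value $a$ of $z$. There are priors $p^\varepsilon$ on enlarged supports, with the support of $g^*$ unchanged, and a set $E$ of values of $\xi$, such that as $\varepsilon\to0$:
\begin{itemize}
\item[(i)] every query, evaluated at old values, converges to its value under $p$; and
\item[(ii)] $\alpha(E\mid z)/\alpha(E\mid a)\to0$ for every $z\neq a$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F1), $S$ has a path from $g^*$ to $v$ that is not blocked by $B$. At each collider outside $B$, go down to a first descendant in $B$ and come back. Then start from the last visit to $g^*$. This gives a walk $g^*=u_0,u_1,\dots,u_r=v$ in $S$, possibly with repeated nodes. Its collider positions are in $B$, its other positions are outside $B$, and it does not return to $g^*$.

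For $k=1,\dots,r$, append a binary \emph{flag} $f_k$ to the variable $u_k$. Identify old values with those whose flags are all zero, and put $f_0=\mathbf 1[z=a]$. Let $e_1,\dots,e_r$ be independent coins that equal one with probability $\varepsilon$. The rule for $f_k$ depends on which of the walk's links at position $k$ point into $u_k$:
\[
f_k=\begin{cases}
e_k&\text{if none does,}\\
e_kf_{k-1}&\text{if only the link from }u_{k-1}\text{ does,}\\
f_{k+1}&\text{if only the link from }u_{k+1}\text{ does,}\\
f_{k+1}(1-f_{k-1})&\text{if both do.}
\end{cases}
\]
The original coordinates follow the old tables and ignore the flags, with one exception: if $u_0\leftarrow u_1$ and $f_1=1$, then $z=a$. To obtain full support, each node is instead drawn uniformly with probability $\varepsilon^{r+1}$. This defines a prior $p^\varepsilon$. Let $E=\{f_r=1\}$.

If all coins are zero and no node is drawn uniformly, all flags are zero. Hence $p^\varepsilon\to p$. So for every $U\subseteq R$, $p^\varepsilon_U\to p_U$ on old values, and the remaining mass vanishes. This proves (i).

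Suppose that the rules are obeyed, $f_r=1$, and all collider flags are zero. Working backwards along the walk, every non-collider flag is one and $z=a$. In particular, at a collider, $f_k=0$ and $f_{k+1}=1$ force $f_{k-1}=1$.

The rule for a node $u$ involves only $u$ and $S(u)$. Its table violates the rule with probability at most $\varepsilon^{r+1}$, whatever the values of the parents. The same bound holds for $p^\varepsilon(x_u\mid x_{S(u)})$, which is an average of table entries. Since $\eta_B$ has zero flags,
\[
p^\varepsilon_S(E,\ z\neq a,\ \eta_B)\le n\varepsilon^{r+1}.
\]
Now take a configuration with $z=a$, the values $\eta_B$, and exactly the non-collider flags equal to one. It obeys the rules and needs at most $r$ coins to equal one. Averaging table entries again gives $p^\varepsilon_S(E,a,\eta_B)\ge\delta\varepsilon^r$ for some $\delta>0$ and all small $\varepsilon$. Finally, $p_S^\varepsilon(z,\eta_B)$ has a positive limit for each $z$. This proves (ii).
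\end{proof}

\subsection{One round of the algorithm}

\begin{lemma}\label{lem:round}
Suppose that \eqref{eq:main} holds, that it has been tidied as in Step 1, and that $\Pi\neq\Pi'$. Then Step 2 does not reject, and the equation produced by Step 3 holds.
\end{lemma}

\begin{proof}
Let $v$ be the highest level present. We proceed in four parts.

\smallskip
\emph{Part 1: $v>g^*$.} Otherwise $z$ occurs only as a head. Write $\Pi=c\phi$ and $\Pi'=c'\phi'$, where $\phi$ and $\phi'$ collect the bound atoms. If $\phi=\phi'$, we may cancel $\sum_z\phi>0$. Lemma \ref{lem:unique} then gives $c=c'$, a contradiction. So $\phi\neq\phi'$.

Take large supports, a separated assignment, and generic tables below $g^*$. Replace this prior on the lower nodes by a high tensor power, repeating their values. By Lemma \ref{lem:unique}(i) and (P1), the bound atoms are now linearly independent forms in $t=\theta_{g^*}(z\mid\cdot)$.

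Fix the entries of $\theta_{g^*}$ except at three values of $z$ that no other argument takes. Call these three vectors $t_1,t_2,t_3$. The numbers $c$ and $c'$ are then fixed. Put $h=c\phi-c'\phi'$. By \eqref{eq:main}, $h(t_1)+h(t_2)+h(t_3)$ is constant as the $t_i$ vary with a fixed sum. Hence $\nabla h(t_1)=\nabla h(t_2)$ on an open set of pairs, and $h$ is affine.

But $\phi$ and $\phi'$ are distinct products of integer powers of independent coordinates. So each is either $1$ or a single atom with exponent one. They are not both atoms, since tidying would have made both $p(z)$. Thus \eqref{eq:main} says that $c/c'$ or its reciprocal always equals the number of values of $z$. This contradicts Lemma \ref{lem:unique}(ii).

\smallskip
From now on, write $\Pi=c\phi$ and $\Pi'=c'\phi'$, where $\phi$ and $\phi'$ collect the level-$v$ atoms. The monomials $c$ and $c'$ may involve $z$.

\smallskip
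\emph{Part 2: no level-$v$ exponent is negative.} Suppose that $\alpha$ has a negative exponent, say in $\phi$. By tidiness, $\alpha$ is bound. Take large supports, a separated assignment with $z=a$, and a generic prior $p$ on the nodes below $v$. Replace it by $p^{\otimes m}$ for large $m$, repeating the values, and regard \eqref{eq:main} as an identity between rational functions of $\theta_v$.

In the summand $z=(a,\dots,a)$, the level-$v$ atoms are linearly independent forms, by Lemma \ref{lem:unique}(i) and (P1). Let $\mathcal H$ be the hyperplane on which $\alpha$ vanishes in this summand.

No other summand has a pole along $\mathcal H$. A pole in the summand $(a_1,\dots,a_m)$ would require an atom $\beta$, with the same head as $\alpha$, such that $\rho_\beta$ at $z=a_k$ equals $\rho_\alpha$ at $z=a$ for every $k$. By genericity and Lemma \ref{lem:unique}(i), $\beta$ would involve node $g^*$ at the value $a$. No argument other than $z$ has this value, so $a_k=a$ for every $k$.

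It follows that $c^m\phi-(c')^m\phi'$ has no pole along $\mathcal H$, where $c$ and $c'$ are evaluated at $p$ and $z=a$. In independent coordinates, the pole of $\phi$ can cancel only if $\phi=\phi'$ and these two positive numbers are equal. Since $p$ is generic, Lemma \ref{lem:unique}(ii) gives $c=c'$ as monomials. Then $\Pi=\Pi'$, a contradiction.

\smallskip
\emph{Part 3: some pairing can be opened.} Give the level-$v$ heads distinct values. By Part 2, both sides of \eqref{eq:main} are nonzero polynomials, homogeneous in each vector $\theta_v(\xi\mid\cdot)$. So each head occurs equally often on the two sides. List the atoms as $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$, where $\alpha_i$ and $\beta_i$ have the same head. Define
\[
H(y^1,\dots,y^d)=\sum_zc\prod_i\rho_{\alpha_i}(y^i),\qquad
H'(y^1,\dots,y^d)=\sum_zc'\prod_i\rho_{\beta_i}(y^i).
\]
Equality of the polynomials means that $\sum_\sigma H^\sigma\equiv\sum_\sigma H'^{\,\sigma}$, where $\sigma$ ranges over the permutations of $y^1,\dots,y^d$ that preserve heads.

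Each term is a multiplicative function of the prior and the assignment below $v$, and none is identically zero. By (P2), $H\equiv H'^{\,\sigma}$ for some $\sigma$. After reindexing the $\beta_i$, we have $H\equiv H'$. This is the opened equation for that pairing.

Now introduce \emph{distinct} heads $\xi_1,\dots,\xi_d$, multiply by $\prod_i\theta_v(\xi_i\mid y^i)$, and sum over the $y^i$. We obtain
\begin{equation}\label{eq:untied}
\sum_zc(z)\prod_i\alpha_i(\xi_i\mid z)\equiv\sum_zc'(z)\prod_i\beta_i(\xi_i\mid z).
\end{equation}

\smallskip
\emph{Part 4: this pairing is the one in Step 2.} If $\alpha_i$ and $\beta_i$ are both free, divide \eqref{eq:untied} by its sum over $\xi_i$. This gives $\alpha_i\equiv\beta_i$, contrary to tidiness. So every pair contains a bound atom. It remains to show that neither list has two bound entries.

Fix a prior and values of the arguments other than $z$ and the heads $\xi_i$. Let $K_k$ be the convex hull of the vectors $\alpha_k(\cdot\mid z)$ as $z$ varies. Define $K'_k$ likewise from $\beta_k$. We claim that
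\begin{equation}\label{eq:hull}
\text{if }\alpha_i\text{ is bound and }k\neq i,\text{ then }K_k\subseteq K'_k .
\end{equation}
To see this, apply Lemma \ref{lem:anchor} to $\alpha_i$ and a value $a$. In \eqref{eq:untied}, sum $\xi_i$ over $E$, sum out the other heads except $\xi_k$, and normalize. The right side is a convex combination of the $\beta_k(\cdot\mid z)$. The left side is a convex combination of the $\alpha_k(\cdot\mid z)$, with weights proportional to $c(z)\alpha_i(E\mid z)$. These weights concentrate on $a$ as $\varepsilon\to0$. Passing to a subsequence gives $\alpha_k(\cdot\mid a)\in K'_k$, which proves \eqref{eq:hull}. The reverse inclusion holds if $\beta_i$ is bound.

Suppose that $\alpha_1$ and $\alpha_2$ are both bound; the other side is symmetric. By \eqref{eq:hull}, $K_2\subseteq K'_2$ always, so $\beta_2$ is bound. Using $\alpha_2$ and $\beta_2$, we get $K_1=K'_1$ always, so $\beta_1$ is bound too.

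An extreme point of this common hull is both some $\alpha_1(\cdot\mid a)$ and some $\beta_1(\cdot\mid b)$. Fix large supports and a separated assignment of the other arguments. There are finitely many pairs $(a,b)$, so by (F2) a single pair works for all priors. Lemma \ref{lem:unique}(i) shows that $\alpha_1$ and $\beta_1$ are the same atom.

Finally, apply Lemma \ref{lem:anchor} to this atom and any value $a$. Sum \eqref{eq:untied} over $\xi_1\in E$, divide by $\alpha_1(E\mid a)$, and let $\varepsilon\to0$. This gives
\[
c(a)\prod_{i\ge2}\alpha_i(\xi_i\mid a)\equiv c'(a)\prod_{i\ge2}\beta_i(\xi_i\mid a).
\]
Multiplying by $\alpha_1$ and restoring the original heads, we get $\Pi\equiv\Pi'$. By Lemma \ref{lem:unique}, $\Pi=\Pi'$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:IE}}

Tidying does not affect whether \eqref{eq:main} holds, and the equation holds if $\Pi=\Pi'$. Suppose that $\Pi\neq\Pi'$ after tidying. By Lemma \ref{lem:round}, the equation fails if Step 2 rejects, and otherwise it implies the opened equation. Conversely, the opened equation implies it: multiply by $\theta_v(\xi\mid y)$ for each pair, where $\xi$ is the pair's head, and sum over the new arguments.

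Consider Step 4. Each side has at most one indicator involving $z$. Eliminating it as described leaves that side's sum unchanged, because $\sum_zp(z)=1$. Each side is then a positive function times indicators, and these tie each new argument to at most one old argument. If one side has an indicator that the other lacks, we can choose values that make only the first side zero, so the equation fails. If the indicators coincide, substituting them out gives an equivalent equation of the form \eqref{eq:main}.

Thus every round either returns the correct verdict or produces an equivalent equation whose highest level is lower. There are therefore at most $n$ rounds. Initially there are $O(n^2)$ atoms, counted with multiplicity. Each round opens at most four atoms and adds $O(n)$ new ones. Comparing two atoms takes $O(n^2)$ d-separation checks, so the running time is polynomial. \qed

\subsection{Proof of Proposition \ref{prop:one}}

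Take a path in $F^{G'}_{g^*\to j}$, and let $w$ be its second node. If $w\notin G$, betweenness implies that $g^*$ influences $w$. Then $w=j$ and the path is a single link. Such a path exists, because $g^*$ influences $j$. If $w\in G$, the first link is $w\to g^*$ by (A2), and the rest of the path lies in $S$ by (A3). Hence $S'$ consists of $S$, the link between $g^*$ and $j$, and possibly some links from $G$ into $g^*$.

By (A3), a given that does not flow to a node is isolated in that node's graph. With (A1), this gives
\[
\kappa_j=p_S(x_j\mid x_G),\qquad \kappa_j'=p_{S'}(x_j\mid x_G,z),\qquad \mu=p_T(z\mid x_G).
\]
By (F1), $\kappa'_j$ depends on $z$.

Under (A1), iterated expectations reads $\prod_i\kappa_i\equiv\sum_z\mu\prod_i\kappa'_i$, and the left side makes the variables in $N-G'$ independent. Suppose that some other $\kappa'_i$ depends on $z$. Take binary $z$ and a generic prior. Under the right side, the covariance between an indicator of $x_i$ and an indicator of $x_j$ is
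\[
\mu(0)\mu(1)\,\big[\kappa'_i|_{z=1}-\kappa'_i|_{z=0}\big]\big[\kappa'_j|_{z=1}-\kappa'_j|_{z=0}\big]\neq0,
\]
so the property fails. Taking marginals, the property therefore holds if and only if $\kappa_i'\equiv\kappa_i$ for all $i\neq j$ and
\begin{equation}\label{eq:single}
\kappa_j\equiv\sum_z\mu\,\kappa'_j .
\end{equation}
By (A2), we may number the nodes with $G$ first.

Suppose that $j\to g^*$. All links of $S'-S$ point into $g^*$, which is not an ancestor of $j$ or of any given. Hence $\kappa_j=p_{S'}(x_j\mid x_G)$, and \eqref{eq:single} becomes
\[
\sum_z\big[\mu-p_{S'}(z\mid x_G)\big]\kappa'_j\equiv0.
\]
Condition (i) is clearly sufficient. For binary $z$ and a generic prior, this equation forces the bracket to vanish. Agreement of queries does not depend on the supports, so (i) is necessary.

Suppose that $g^*\to j$, and let $C=S(j)-G'$. Both sides of \eqref{eq:single} are linear in $\theta_j(x_j\mid\cdot)$, and $S'(j)=S(j)\cup\{g^*\}$. Compare coefficients using \eqref{eq:rho}, and cancel the common factor $p(y_{R(j)-S'(j)}\mid y_{S'(j)})$.

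If $g^*\notin S(j)$, the resulting equivalent condition is (iii). If $g^*\in S(j)$, it is
\[
p_S(z,x_C\mid x_G)\equiv\mu\,p_{S'}(x_C\mid x_G,z).
\]
Summing over $x_C$ gives $\mu\equiv p_S(z\mid x_G)$. Dividing gives $p_S(x_C\mid x_G,z)\equiv p_{S'}(x_C\mid x_G,z)$, and hence the second identity in (ii). Conversely, (ii) implies \eqref{eq:single} by the law of total probability for $p_S$. \qed

\end{document}
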